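\documentclass[11pt]{article}
\usepackage[a4paper,width=160mm,height=250mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathcal{Q}}
\newcommand\D{\mathcal{D}}
\newcommand\W{\mathcal{W}}
\newcommand\K{\mathcal{K}}
\newcommand\Op{\mathcal{O}}
\newcommand\bbC{\mathbb{C}}
\newcommand\bbD{\mathbb{D}}
\newcommand\bbT{\mathbb{T}}
\newcommand\bbN{\mathbb{N}}
\newcommand\hC{\widehat{\mathbb{C}}}
\newcommand\M{\mathsf{M}}
\newcommand\Net{\mathsf{Net}}
\newcommand\Seq{\mathsf{Seq}}
\newcommand\Inf{\mathsf{Inf}}
\newcommand\nz{_{\mathsf{nz}}}
\newcommand\cl[1]{\overline{#1}}

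\begin{document}

\title{Sequences from enrichment:\\ the exact scope of Lawvere's completeness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
{\bf Abstract.} Hofmann and Stubbe showed that the Cauchy presheaves on a finitely typed partial metric space correspond bijectively to its equivalence classes of Cauchy sequences. We determine all base quantaloids for which such a theorem holds. Over an integral quantaloid we define Cauchy sequences by a formula that specialises both to the partial metric notion and to the usual notion over a quantale. The bijection then holds for all enriched categories if and only if every family of endomorphisms whose supremum is an identity contains a sequence whose limit inferior is that identity. For sequences or nets equipped with a modulus we find exact conditions on an arbitrary small quantaloid. We also characterise the quantaloids over which sequential and categorical completeness agree, which form a strictly larger class. The sufficient condition of Hofmann and Reis turns out to be necessary for countably based integral quantales, but not in general. As applications, we classify the divisible quantales whose partial metric spaces satisfy the theorem, and we prove it for partial metrics and for probabilistic partial metrics over every left-continuous $t$-norm.
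}\end{quote}

\section{Introduction}

A Cauchy sequence $(x_n)_n$ in a metric space determines the function $\lim_n d(-,x_n)$. Lawvere \cite{law73} recognised these functions as the left adjoint presheaves on the space, regarded as a category enriched in $R=([0,\infty]^{\sf op},+,0)$. His theorem has two parts:
\begin{itemize}
\item[{[L1]}] equivalence classes of Cauchy sequences correspond bijectively to Cauchy presheaves, with convergent sequences corresponding to representable presheaves;
\item[{[L2]}] all Cauchy sequences converge if and only if all Cauchy presheaves are representable.
\end{itemize}
Partial metric spaces are enriched in the quantaloid $\D(R)$ of diagonals in $R$ \cite{hohkub11,stu14}, and the type of a point is its self-distance. Hofmann and Stubbe \cite[Theorem 5.3.6 and Corollary 5.3.7]{hofstu18} proved [L1] and [L2] for this base, once the type $\infty$ is set aside; see also \cite{puzha12}. Here the terms of a sequence and its limit may all have different types.

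We ask for which quantaloids $\Q$ these statements are true. If $\Q$ is integral, we call a sequence in a $\Q$-category $\bbC$ {\em Cauchy of type $X$} when
$$1_X=\bigvee_N\bigwedge_{n,k\geq N}\top\circ\bbC(x_n,x_k)\circ\top,$$
where the top arrows connect $X$ with the types of the terms. We prove that {\em {\rm[L1]} holds for all $\Q$-categories if and only if every subset of any $\Q(X,X)$ with supremum $1_X$ contains a sequence with limit inferior $1_X$} (Theorem \ref{mainint}). This is a case of Theorem \ref{main}, which needs no hypothesis on $\Q$ and also treats nets. The exact condition for [L2] is in Theorem \ref{complete}. It is equivalent to the condition for [L1] over integral quantales, and strictly weaker over integral quantaloids.

Section \ref{prelim} fixes notation. In Section \ref{cauchy} we define Cauchy nets over any quantaloid by means of a modulus, and then eliminate the modulus in the integral case. Section \ref{exact} contains the characterisations. It also gives the exact condition for the categorical closure to be topological, which \cite{hofstu18} has for integral quantaloids only. Section \ref{appl} treats partial and probabilistic partial metrics, and separates the conditions by examples. It ends with a natural metrisability statement that is independent of ZFC.

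The closest earlier results give sufficient conditions. Flagg \cite{fla92} studied completeness over value quantales. Hofmann and Reis \cite{hofrei13}, \cite[Theorems 2.24--2.27]{hofrei17} proved Lawvere's theorem for commutative integral quantales whose unit is the supremum of an increasing sequence of elements totally below it; this includes probabilistic metric spaces. Their definition of Cauchy sequence, which goes back to Wagner \cite{wag97} (see also \cite{benstu22}), is the one-object case of ours. We show precisely how their hypothesis relates to the exact condition in Theorem \ref{based} and Example \ref{cocountable}. Li, Lai and Zhang \cite{lilaizha16} studied nets over the diagonals of a continuous $t$-norm, taking as the type of a net the limit of the types of its terms. Their comparison of Yoneda completeness with flat completeness succeeds only for the product and {\L}ukasiewicz $t$-norms, and we claim no novelty for these two cases. The base for probabilistic partial metrics was described by He, Lai and Shen \cite{helaishe18}. Exact conditions on $\Q$ have recently been found for a different problem, the symmetry of Cauchy completions \cite{guthoh25,stu26}. Like those papers and \cite{hofstu18}, we prove necessity by building a category from a family of arrows. We know of no earlier necessary and sufficient condition for [L1] or [L2].

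\section{Preliminaries, illustrated by partial metrics}\label{prelim}

\subsection{Categories, Cauchy presheaves, closure}

We follow the conventions of \cite{stu05,hofstu18}, where the facts recalled here can be found. Throughout, $\Q$ is a small quantaloid. Composition is written by juxtaposition, and $0$ and $\top$ denote the least and greatest element of a hom-lattice. We call $\Q$ {\em integral} if each $1_X$ is the greatest element of $\Q(X,X)$. For a sequence of parallel arrows, $\liminf_n u_n=\bigvee_N\bigwedge_{n\geq N}u_n$. Nets are indexed by non-empty directed sets.

A $\Q$-category $\bbC$ has a set $\bbC_0$ of objects $x$ with types $tx\in\Q_0$, and arrows $\bbC(x,y)\colon ty\to tx$ such that $1_{tx}\leq\bbC(x,x)$ and $\bbC(x,y)\bbC(y,z)\leq\bbC(x,z)$. A presheaf of type $X$ is a family $\phi(x)\colon X\to tx$ with $\bbC(y,x)\phi(x)\leq\phi(y)$. It is {\em Cauchy} if there is a (necessarily unique) family $\phi^*(x)\colon tx\to X$ with
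$$\phi^*(x)\bbC(x,y)\leq\phi^*(y),\qquad 1_X\leq\bigvee_x\phi^*(x)\phi(x),\qquad\phi(x)\phi^*(y)\leq\bbC(x,y).$$
Taking right adjoints reverses the order, so $\phi\leq\psi$ and $\phi^*\leq\psi^*$ together imply $\phi=\psi$. If every Cauchy presheaf is representable, that is, of the form $\bbC(-,x)$, then $\bbC$ is {\em Cauchy complete}.

We write $\hC$ for $\bbC$ with all its Cauchy presheaves adjoined as new objects, where
$$\hC(x,\phi)=\phi(x),\qquad\hC(\phi,x)=\phi^*(x),\qquad\hC(\phi,\psi)=\bigvee_x\phi^*(x)\psi(x).$$
It is equivalent to the Cauchy completion of $\bbC$, hence Cauchy complete. For $\phi,\psi$ of type $X$ we have $1_X\leq\hC(\phi,\psi)$ if and only if $\phi\leq\psi$.

In any $\Q$-category we abbreviate
$$[x,y]=\bbC(x,y)\bbC(y,x)\colon tx\to tx.$$
The {\em categorical closure} \cite{hoftho10}, \cite[Proposition 4.1.5]{hofstu18} is given by $x\in\cl S$ if and only if $1_{tx}\leq\bigvee_{a\in S}[x,a]$. Inserting this inequality shows that, for $x\in\cl S$ and any $y$,
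\begin{equation}\label{dense}
\bbC(y,x)=\bigvee_{a\in S}\bbC(y,a)\bbC(a,x)\quad\text{and}\quad\bbC(x,y)=\bigvee_{a\in S}\bbC(x,a)\bbC(a,y).
\end{equation}
Every object of $\hC$ lies in the closure of $\bbC_0$. A net $(x_i)_i$ {\em converges} to $x$ if $x\in\cl{\{x_i\mid i\in J\}}$ for every cofinal set $J$ of indices. When the closure is topological this is ordinary convergence.

\subsection{Diagonals}

Let $V$ be an integral quantale. The quantaloid $\D(V)$ has the elements of $V$ as objects, and $\D(V)(a,b)=Va\cap bV$, with suprema computed in $V$. The identity on $a$ is $a$, and the composite of $bd\colon a\to b$ with $e\colon b\to c$ is the product $ed$ in $V$. This quantaloid is integral. The quantale $V$ is {\em divisible} when $\D(V)(a,b)={\downarrow}(a\wedge b)$ for all $a,b$.

Deleting the zero object $0$ gives $\D(V)\nz$. Nothing is lost by doing so: by \cite[Proposition 4.3.2]{hofstu18}, a $\D(V)$-category is Cauchy complete exactly when it has an object of type $0$ and its objects of non-zero type form a Cauchy complete $\D(V)\nz$-category.

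\begin{example}
In $\D(R)\nz$ the objects are the finite non-negative reals. The arrows $a\to b$ are the numbers in $[\max(a,b),\infty]$, in reverse order, and $d\colon a\to b$ and $e\colon b\to c$ compose to $e-b+d$. The enriched categories are the finitely typed generalised partial metric spaces of \cite{hofstu18}.
\end{example}

\section{Cauchy sequences as presheaves}\label{cauchy}

\subsection{Moduli \dots}

We use three ways in which a net $(u_i)_i$ in some $\Q(X,X)$ may approach the identity:
\begin{itemize}
\item $\Net$ is the class of nets with $1_X\leq\bigvee_{i\in J}u_i$ for every cofinal $J$;
\item $\Seq$ is the class of sequences in $\Net$;
\item $\Inf$ is the class of sequences with $1_X\leq\liminf_n u_n$.
\end{itemize}
Thus $\Inf\subseteq\Seq\subseteq\Net$. From now on $\M$ is any one of these classes. It contains the constant sequences $(1_X)_n$, and it is {\em upward closed}: if $(u_i)_i\in\M$ and $u_i\leq v_i$ for all $i$, then $(v_i)_i\in\M$.

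\begin{definition}\label{defmod}
An {\bf $\M$-Cauchy net of type $X$} in $\bbC$ is a net $(x_i)_i$ with a {\bf modulus}, that is, arrows $f_i\colon X\to tx_i$ and $g_i\colon tx_i\to X$ such that
$$f_ig_j\leq\bbC(x_i,x_j)\text{ for all }i,j\qquad\text{and}\qquad(g_if_i)_i\in\M.$$
It is {\bf equivalent} to another such net $(x'_k,f'_k,g'_k)_k$ of type $X$ if $f_ig'_k\leq\bbC(x_i,x'_k)$ and $f'_kg_i\leq\bbC(x'_k,x_i)$ for all $i,k$. An object $x$ of type $X$ is a {\bf limit} if $f_i\leq\bbC(x_i,x)$ and $g_i\leq\bbC(x,x_i)$ for all $i$. We call $\bbC$ {\bf $\M$-complete} if every $\M$-Cauchy net has a limit.
\end{definition}

In a metric space this reads $d(x_i,x_j)\leq f_i+g_j$ with $f_i+g_i\to0$. Families of pairs $(f_i,g_i)$ are used to encode adjunctions in \cite{heystu11}, and the radii of formal balls \cite{yanzha22} play a similar, one-sided role.

\begin{proposition}\label{presheaf}
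For an $\M$-Cauchy net of type $X$ there is exactly one Cauchy presheaf $\phi$ of type $X$ with $f_i\leq\phi(x_i)$ and $g_i\leq\phi^*(x_i)$ for all $i$. Two $\M$-Cauchy nets have the same presheaf if and only if they are equivalent, and $x$ is a limit if and only if $\phi=\bbC(-,x)$.
\end{proposition}
\begin{proof}
Put $\phi=\bigvee_i\bbC(-,x_i)f_i$ and $\phi^*=\bigvee_ig_i\bbC(x_i,-)$. Then $f_i\leq\phi(x_i)$ and $g_i\leq\phi^*(x_i)$, so $1_X\leq\bigvee_ig_if_i\leq\bigvee_x\phi^*(x)\phi(x)$. Also
$$\phi(y)\phi^*(z)=\bigvee_{i,j}\bbC(y,x_i)f_ig_j\bbC(x_j,z)\leq\bbC(y,z).$$
So $\phi$ is Cauchy. Any $\psi$ with the stated property has $\phi\leq\psi$ and $\phi^*\leq\psi^*$, hence equals $\phi$.

If two nets share the presheaf $\phi$, then $f_ig'_k\leq\phi(x_i)\phi^*(x'_k)\leq\bbC(x_i,x'_k)$, and symmetrically. Conversely, let them be equivalent and let $\psi$ be the presheaf of the second. Then
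$$f_i\leq\bigvee_kf_ig'_kf'_k\leq\psi(x_i)\quad\text{and}\quad g_i\leq\bigvee_kg'_kf'_kg_i\leq\psi^*(x_i),$$
so $\psi$ is the presheaf of the first. The last claim is uniqueness applied to $\bbC(-,x)$.
\end{proof}

\begin{remark}
The definition is dictated by the closure. A net admits a $\Net$-modulus of type $X$ if and only if it converges to an object $z$ of type $X$ in some $\bbD$ containing $\bbC$ as a full subcategory. Indeed, given $z$, take $f_i=\bbD(x_i,z)$ and $g_i=\bbD(z,x_i)$. Given a modulus, the net converges to $\phi$ in $\hC$ because $g_if_i\leq[\phi,x_i]$.

In general the modulus has to be part of the data. Over the quantale of subsets of a group, the one-object category with hom $\{1\}$ has a single sequence, while every singleton $\{g\}$ is a Cauchy presheaf on it.
\end{remark}

\subsection{\dots\ and how to do without them}\label{nomod}

In this subsection $\Q$ is integral, so that deleting an endomorphism from a composite can only increase it. For any arrow $h\colon A\to B$ we can form $\top h\top\colon Y\to X$, using the top arrows $Y\to A$ and $B\to X$. The objects $X$ and $Y$ will be clear from the context.

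\begin{definition}\label{defseq}
A {\bf Cauchy sequence} in $\bbC$ is a sequence $(x_n)_n$ together with an object $X$ of $\Q$, its {\bf type}, such that
$$1_X=\bigvee_N\bigwedge_{n,k\geq N}\top\bbC(x_n,x_k)\top.$$
It is {\bf convergent} if it converges, for the categorical closure, to an object of type $X$. Two Cauchy sequences of type $X$ are {\bf equivalent} if
$$\liminf_n\top\bbC(x_n,y_n)\top=1_X=\liminf_n\top\bbC(y_n,x_n)\top.$$
\end{definition}

\begin{example}\label{recover}
Over an integral quantale $\top=1$, and we obtain the Cauchy sequences of \cite{hofrei13,benstu22}. For a partial metric $p$ and a type $q<\infty$, put $b_n=p(x_n,x_n)$. The arrow $\top\bbC(x_n,x_k)\top$ is then the number
$$c_{nk}=\max(q-b_n,0)+p(x_n,x_k)+\max(q-b_k,0)\geq q,$$
and the definition asks that $c_{nk}\to q$. As $c_{nn}=q+|q-b_n|$, this happens if and only if $p(x_n,x_k)\to q$. Equivalence then means that $p(x_n,y_n)$ and $p(y_n,x_n)$ tend to $q$. These are exactly the notions of \cite[Section 5.3]{hofstu18}.
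\end{example}

\begin{lemma}\label{homs}
If $([x,x_n])_n$ and $([y,y_n])_n$ belong to $\Inf$ in a $\Q$-category $\bbD$, then
$$\bbD(x,y)=\liminf_n\top\bbD(x_n,y_n)\top.$$
\end{lemma}
\begin{proof}
Let $v_N$, $v'_N$ and $h_N$ be the infima over $n\geq N$ of $[x,x_n]$, $[y,y_n]$ and $\top\bbD(x_n,y_n)\top$ respectively. For $n\geq N$,
$$v_N\bbD(x,y)v'_N\leq\bbD(x,x_n)\bbD(x_n,y_n)\bbD(y_n,y)\leq\top\bbD(x_n,y_n)\top,$$
so $v_N\bbD(x,y)v'_N\leq h_N$. On the other hand,
$$v_Nh_Nv'_N\leq\bbD(x,x_N)\big(\bbD(x_N,x)\top\big)\bbD(x_N,y_N)\big(\top\bbD(y,y_N)\big)\bbD(y_N,y)\leq\bbD(x,y),$$
because the bracketed arrows are endomorphisms. The three sequences increase, and the first two have identities as suprema. Taking suprema over $N$ gives the result.
\end{proof}

\begin{proposition}\label{elim}
Let $(x_n)_n$ be a sequence in $\bbC$.
\begin{enumerate}
\item It is Cauchy of type $X$ if and only if it admits an $\Inf$-modulus of type $X$.
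\item In that case its presheaf does not depend on the modulus:
$$\phi(y)=\liminf_n\bbC(y,x_n)\top,\qquad\phi^*(y)=\liminf_n\top\bbC(x_n,y).$$
If a second Cauchy sequence $(y_n)_n$ has presheaf $\psi$, then $\hC(\phi,\psi)=\liminf_n\top\bbC(x_n,y_n)\top$.
\item Two Cauchy sequences are equivalent if and only if they have the same presheaf.
\item A Cauchy sequence of type $X$ converges to an object $x$ of type $X$ if and only if $\phi=\bbC(-,x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $c_{nk}=\top\bbC(x_n,x_k)\top\colon X\to X$. Given a modulus, put $v_N=\bigwedge_{n\geq N}g_nf_n$. For $n,k\geq N$ we have $c_{nk}\geq g_nf_ng_kf_k\geq v_Nv_N$, and $\bigvee_Nv_Nv_N=1_X$.

Conversely, suppose that the arrows $w_N=\bigwedge_{n,k\geq N}c_{nk}$ have supremum $1_X$. Put $f_n=\top w_n$ and $g_n=w_n\top$. Then
$$f_ng_k\leq\top w_{\min(n,k)}\top\leq\top c_{nk}\top\leq\bbC(x_n,x_k)$$
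by integrality. As $\bbC(x_n,x_n)$ is an identity, $g_nf_n=w_nc_{nn}w_n\geq w_n^3$. The arrows $w_n^3$ increase to $1_X$, so this is an $\Inf$-modulus.

(2) In $\hC$ we have $[\phi,x_n]\geq g_nf_n$, so Lemma \ref{homs} applies. For the first two formulas use the constant sequence at $y$.

(3) By (2), equivalence means $1_X\leq\hC(\phi,\psi)$ and $1_X\leq\hC(\psi,\phi)$, that is, $\phi=\psi$.

(4) The sequence converges to $\phi$ in $\hC$, which gives one implication. Suppose that it converges to $x$, with $tx=X$. For $n\geq N$,
$$[x,x_n]v_N\leq\bbC(x,x_n)\big(\bbC(x_n,x)g_n\big)f_n\leq\bbC(x,x_n)f_n\leq\phi(x).$$
Since $\bigvee_{n\geq N}[x,x_n]=1_X$, we get $v_N\leq\phi(x)$ for all $N$, so $1_X\leq\phi(x)$. In the same way $v_N[x,x_n]\leq\phi^*(x)$ gives $1_X\leq\phi^*(x)$. Hence $\bbC(-,x)\leq\phi$ and $\bbC(x,-)\leq\phi^*$, and so $\phi=\bbC(-,x)$.
\end{proof}

In particular, over an integral quantaloid, $\Inf$-completeness means that every Cauchy sequence is convergent.

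\section{Sequences from enrichment}\label{exact}

\subsection{Covers and Cauchy presheaves}

Let $\Q$ again be arbitrary. A {\em monad} on $X$ is an arrow $m\colon X\to X$ with $1_X\leq m=mm$. An {\em ideal} of $m$ is an arrow $u\leq m$ with $mu=u=um$; it is {\em proper} if $u\neq m$. Suprema of ideals are ideals, and the only ideal above $1_X$ is $m$. For example, $[x,y]$ is an ideal of $\bbC(x,x)$.

\begin{definition}
A {\bf cover} of a monad $m$ is a set of ideals of $m$ with supremum $m$. The quantaloid $\Q$ has the {\bf $\M$-covering property} if every cover of every monad contains a net belonging to $\M$.
\end{definition}

The terms of this net need not be distinct. If $\Q$ is integral, the only monads are the identities, and a cover of $1_X$ is any subset of $\Q(X,X)$ with supremum $1_X$.

For a set $U$ of ideals of a monad $m$ on $X$, let $\bbT_U$ have objects $U\uplus\{*\}$, all of type $X$, and put
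$$\bbT_U(a,a)=\bbT_U(a,*)=m,\qquad\bbT_U(a,u)=u\quad\text{for }u\in U\text{ and }a\neq u.$$
This is a $\Q$-category. Indeed, $\bbT_U(a,b)\bbT_U(b,c)$ lies below both its factors, and if $\bbT_U(a,c)\neq m$ then one of these factors equals $\bbT_U(a,c)$. As $[*,u]=u$, a subset $S\subseteq U$ has $*\in\cl S$ exactly when it is a cover.

\begin{theorem}\label{main}
For any small quantaloid $\Q$ and $\M\in\{\Net,\Seq,\Inf\}$, the following are equivalent:
\begin{enumerate}
\item for every $\Q$-category, Proposition \ref{presheaf} gives a bijection between equivalence classes of $\M$-Cauchy nets and Cauchy presheaves;
\item whenever $x\in\cl S$ in a $\Q$-category, there is a net $(x_i)_i$ in $S$ with $([x,x_i])_i\in\M$;
\item $\Q$ has the $\M$-covering property.
\end{enumerate}
\end{theorem}
\begin{proof}
$(3\Rightarrow2)$ The set $\{[x,a]\mid a\in S\}$ is a cover of $\bbC(x,x)$.

$(2\Rightarrow1)$ Injectivity is part of Proposition \ref{presheaf}. For a Cauchy presheaf $\phi$, apply (2) to $\phi\in\cl{\bbC_0}$ in $\hC$. The resulting net, with modulus $f_i=\phi(x_i)$ and $g_i=\phi^*(x_i)$, is $\M$-Cauchy and has presheaf $\phi$.

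$(1\Rightarrow3)$ Let $U$ be a cover of $m$. On the full subcategory $U$ of $\bbT_U$ there is a Cauchy presheaf with $\phi(u)=\bbT_U(u,*)=m$ and $\phi^*(u)=\bbT_U(*,u)=u$. Let $(u_i,f_i,g_i)_i$ be an $\M$-Cauchy net with this presheaf. Then $g_if_i\leq u_im=u_i$, so $(u_i)_i\in\M$.
\end{proof}

Taking $\M=\Inf$ and using Proposition \ref{elim}, we obtain the form of the theorem that contains \cite[Theorem 5.3.6]{hofstu18}, as Example \ref{recover} and Proposition \ref{chains} show.

\begin{theorem}\label{mainint}
Let $\Q$ be an integral quantaloid. For every $\Q$-category $\bbC$, the assignment
$$(x_n)_n\longmapsto\liminf_n\bbC(-,x_n)\top$$
is a type-preserving injection from equivalence classes of Cauchy sequences to Cauchy presheaves, and a Cauchy sequence is convergent if and only if its image is representable. The assignment is bijective for all $\bbC$ if and only if every subset of any $\Q(X,X)$ with supremum $1_X$ contains a sequence with limit inferior $1_X$. In that case the Cauchy completion of $\bbC$ consists of the classes of Cauchy sequences, with homs $\liminf_n\top\bbC(x_n,y_n)\top$. \qed
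\end{theorem}

The other two covering properties have a topological meaning. Recall that a topology is {\em Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence in that set.

\begin{proposition}\label{top}
For any small quantaloid $\Q$, the following are equivalent:
\begin{enumerate}
\item $\Q$ has the $\Net$-covering property;
\item no monad is the supremum of a finite, possibly empty, set of its proper ideals;
\item the closure on every $\Q$-category is topological.
\end{enumerate}
Moreover, $\Q$ has the $\Seq$-covering property if and only if the closure on every $\Q$-category is a Fr\'echet--Urysohn topology.
\end{proposition}
\begin{proof}
$(1\Rightarrow2)$ A net in a finite cover takes some value $u$ cofinally often. If the net is in $\Net$ then $1_X\leq u$, so $u$ is not proper.

$(2\Rightarrow1)$ The proper ideals of $m$ form a directed set $I$. Given a cover $U$, choose for each $a\in I$ some $u_a\in U$ with $u_a\not\leq a$. For cofinal $J\subseteq I$, the ideal $\bigvee_{a\in J}u_a$ is below no member of $J$, so it equals $m$.

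$(2\Rightarrow3)$ We have $x\in\cl S$ exactly when the ideal $\bigvee_{a\in S}[x,a]$ of $\bbC(x,x)$ is not proper. Hence closure preserves finite unions, including the empty one.

$(3\Rightarrow2)$ If $U$ is a finite cover of $m$, then $*\in\cl U$ in $\bbT_U$. So $*\in\cl{\{u\}}$ for some $u\in U$, and $u=m$.

The last claim now follows from condition (2) of Theorem \ref{main}, as $\Seq\subseteq\Net$.
\end{proof}

\begin{example}
The criterion of \cite[Proposition 4.3.3]{hofstu18} asks that an identity below a finite supremum be below one of its terms. Without integrality it is not necessary. In the quantale of additive subgroups of the field $\mathbb{F}_4$, the unit $\mathbb{F}_2$ lies below the sum of the other two subgroups of order $2$. But the only monads are $\mathbb{F}_2$ and $\mathbb{F}_4$, whose only proper ideal is $0$, so all three covering properties hold.
\end{example}

\subsection{Retracts and completeness}

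By Proposition \ref{presheaf}, Cauchy complete categories are $\M$-complete. The converse can hold without the covering property, because a presheaf may be reached by iterated limits that pass through other types.

A {\em retract} of a monad $m$ on $X$ is a pair $s\colon Y\to X$, $r\colon X\to Y$ with $ms=s$, $rm=r$, $1_Y\leq rs$ and $sr\leq m$. Then $sr$ is an ideal of $m$.

\begin{definition}
A cover $U$ of $m$ is {\bf $\M$-saturated} if it is down-closed among the ideals of $m$, and contains $sr$ whenever $(s,r)$ is a retract of $m$ such that $(ru_is)_i\in\M$ for some net $(u_i)_i$ in $U$.
\end{definition}

\begin{theorem}\label{complete}
For any small quantaloid $\Q$ and $\M\in\{\Net,\Seq,\Inf\}$, the following are equivalent:
\begin{enumerate}
\item a $\Q$-category is Cauchy complete if and only if it is $\M$-complete;
\item every $\M$-saturated cover of a monad $m$ contains $m$.
\end{enumerate}
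\end{theorem}
\begin{proof}
$(2\Rightarrow1)$ Let $\phi$ be a Cauchy presheaf on an $\M$-complete $\bbC$, and put $m=\hC(\phi,\phi)$. Let $U$ consist of the ideals of $m$ that lie below $[\phi,x]$ for some $x\in\bbC_0$. This is a down-closed cover, and we show that it is saturated.

Let $(s,r)$ be a retract, and suppose $(ru_is)_i\in\M$ with $u_i\leq[\phi,x_i]$. Put $f_i=\phi(x_i)s$ and $g_i=r\phi^*(x_i)$. Then $f_ig_j\leq\phi(x_i)m\phi^*(x_j)\leq\bbC(x_i,x_j)$ and $g_if_i\geq ru_is$. So we have an $\M$-Cauchy net, which has a limit $x$. Now
$$s\leq\bigvee_isg_if_i\leq\bigvee_im\phi^*(x_i)\bbC(x_i,x)\leq\phi^*(x),\qquad
r\leq\bigvee_ig_if_ir\leq\bigvee_i\bbC(x,x_i)\phi(x_i)m\leq\phi(x).$$
Hence $sr\leq[\phi,x]$, and $sr\in U$.

By (2) there is an $x\in\bbC_0$ with $m\leq[\phi,x]$. The constant sequence $(x,\phi(x),\phi^*(x))$ is then $\M$-Cauchy with presheaf $\phi$. It has a limit, so $\phi$ is representable.

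$(1\Rightarrow2)$ Let $U$ be an $\M$-saturated cover of $m$. Put $\bbD=\widehat{\bbT_U}$, and let $\bbC$ be its full subcategory on $\bigcup_{u\in U}\cl{\{u\}}$. We claim that $\bbC$ is $\M$-complete. An $\M$-Cauchy net $(y_i,f_i,g_i)_i$ in $\bbC$ has a limit $z$ in $\bbD$, and it suffices to show that $z\in\bbC_0$. Choose $u_i\in U$ with $y_i\in\cl{\{u_i\}}$. Then
$$g_if_i\leq[z,y_i]\leq\bbD(z,y_i)[y_i,u_i]\bbD(y_i,z)\leq[z,u_i],$$
so $([z,u_i])_i\in\M$. If the net $(u_i)_i$ takes a value $u$ cofinally often, then $z\in\cl{\{u\}}\subseteq\bbC_0$.

Otherwise $z\in\cl{U\setminus\{u\}}$ for every $u\in U$. Put $s=\bbD(*,z)$ and $r=\bbD(z,*)$. For distinct $u,v\in U$ we have $\bbD(u,v)=\bbD(*,v)$ and $\bbD(v,u)=\bbD(v,*)u$. So \eqref{dense} gives
$$\bbD(u,z)=\bigvee_{v\neq u}\bbD(*,v)\bbD(v,z)=s,\qquad\bbD(z,u)=\bigvee_{v\neq u}\bbD(z,v)\bbD(v,*)u=ru.$$
Thus $[z,u]=rus$ for all $u\in U$, and in particular $(ru_is)_i\in\M$. As $m=\bbD(*,*)$ we have $ms=s$, $rm=r$ and $sr\leq m$. Also $1_{tz}\leq\bigvee_iru_is\leq rs$. So $(s,r)$ is a retract, and $e=sr$ belongs to $U$ by saturation. Finally $[z,e]=rsrs\geq1_{tz}$, so $z\in\cl{\{e\}}\subseteq\bbC_0$. This proves the claim.

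By (1), $\bbC$ is Cauchy complete. Since $*\in\cl{\bbC_0}$, the restriction of $\bbD(-,*)$ to $\bbC$ is a Cauchy presheaf, with right adjoint the restriction of $\bbD(*,-)$. Let $y\in\bbC_0$ represent it. Evaluating at $y$ shows that $\bbD(y,*)$ and $\bbD(*,y)$ are above the identity, so $*\in\cl{\{y\}}$. Hence $*\in\cl{\{u\}}$ for some $u\in U$, which means $u=m$.
\end{proof}

\begin{corollary}\label{quantale}
Let $\Q$ be an integral quantaloid in which every split monomorphism is invertible, for instance an integral quantale. Then $\M$-completeness and Cauchy completeness agree for all $\Q$-categories if and only if $\Q$ has the $\M$-covering property.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, note that retracts are now pairs of mutually inverse arrows, so $(ru_is)_i\in\M$ implies $(u_i)_i\in\M$. If a cover contains no net from $\M$, neither does its down-closure. The latter is then saturated and does not contain the identity, so Theorem \ref{complete} applies.
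\end{proof}

\subsection{Countable bases}

Let $\Q$ be integral. An arrow $e\in\Q(X,X)$ is {\em totally below} $1_X$ if every cover of $1_X$ has a member above $e$. A {\em scale} at $X$ is an increasing sequence of such arrows with supremum $1_X$. For quantales, the existence of a scale is the hypothesis of Hofmann and Reis. We call a complete lattice {\em countably based} if it has a countable subset that generates it under suprema. The diagonal argument below is modelled on one of Gerlits and Nagy \cite{gernag82}.

\begin{theorem}\label{based}
An integral quantaloid with a scale at every object has the $\Inf$-covering property. The converse holds if every $\Q(X,X)$ is countably based.
\end{theorem}
\begin{proof}
Given a scale $(e_n)_n$ and a cover, choose members $u_n\geq e_n$. Then $\liminf_nu_n=1_X$.

For the converse, write $V=\Q(X,X)$. If $V\setminus\{1\}$ is not a cover, the constant sequence $1$ is a scale. Otherwise the covering property gives, by taking infima of tails, an increasing sequence $c_k<1$ with supremum $1$. Fix a countable generating set $B=\{d_1,d_2,\dots\}$ that contains $0$ and $1$ and is closed under binary suprema. List as $b_1,b_2,\dots$, with repetitions allowed, the elements of $B$ that are not totally below $1$. For each $j$ choose a cover $U_j$ with no member above $b_j$. Then
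$$U=\{c_ku_1\cdots u_k\mid k\geq1,\ u_1\in U_1,\dots,u_k\in U_k\}$$
is a cover, because composition preserves suprema. Choose in it a sequence $z_n=c_{k_n}u_{n,1}\cdots u_{n,k_n}$ such that the elements $w_N=\bigwedge_{n\geq N}z_n$ have supremum $1$.

We have $k_n\to\infty$, for if $k_n\leq k$ infinitely often then every $w_N$ is below $c_k$. Given $N$ and $j$ we can therefore pick $n\geq N$ with $k_n\geq j$. Then $w_N\leq z_n\leq u_{n,j}$, so $b_j\not\leq w_N$. Thus every element of $B$ below some $w_N$ is totally below $1$. The elements
$$e_N=\bigvee\{d_i\mid i\leq N,\ d_i\leq w_N\}\in B$$
increase, satisfy $e_N\leq w_N$, and have supremum $\bigvee_Nw_N=1$. They form a scale.
\end{proof}

With Corollary \ref{quantale} this shows that, for a countably based integral quantale, each of [L1] and [L2] is equivalent to the hypothesis of Hofmann and Reis.

\section{Sequences from partial metrics and from spaces}\label{appl}

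\subsection{Chains and divisible quantales}

Say that a complete chain is {\em countably determined} if each of its subsets has a countable subset with the same supremum.

\begin{proposition}\label{chains}
Let $V$ be an integral quantale.
\begin{enumerate}
\item If $V$ is a countably determined chain, then $\D(V)\nz$ has a scale at every object. So {\rm[L1]} and {\rm[L2]} hold over $\D(V)\nz$. This applies to $R$ and to $[0,1]$ with any left-continuous $t$-norm.
\item If $V$ is divisible, then $\D(V)\nz$ has the $\Net$-covering property if and only if $V$ is a chain. It has the $\Seq$-covering property, or equivalently the $\Inf$-covering property, if and only if $V$ is a countably determined chain.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $a\neq0$, the chain $L=\D(V)(a,a)$ is closed under suprema in $V$ and has top element $a$. If $L\setminus\{a\}$ is not a cover, the constant sequence $a$ is a scale. Otherwise $L\setminus\{a\}$ contains an increasing sequence with supremum $a$. This is a scale, because in a chain every element other than the top is totally below the top.

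(2) Here $\D(V)(a,a)={\downarrow}a$, so every subset of $V$ with supremum $a\neq0$ is a cover of the identity on $a$. Hence condition (2) of Proposition \ref{top} holds exactly when $V$ is a chain. The $\Seq$-covering property moreover provides a countable subset with supremum $a$. The rest follows from (1).
\end{proof}

\begin{example}
For $V=([0,1],\min)$, composition in $\D(V)$ is the minimum and the top arrow $a\to b$ is $a\wedge b$. So $(x_n)_n$ is Cauchy of type $a>0$ if and only if $a\leq\bigvee_N\bigwedge_{n,k\geq N}\bbC(x_n,x_k)$, and its presheaf is then $a\wedge\liminf_n\bbC(-,x_n)$. A one-point space of type $1$ thus has Cauchy presheaves of every type. This is why the type is part of the data in Definition \ref{defseq}: were it required to be the limit of the types $tx_n$, as in \cite{hofstu18,lilaizha16}, then [L1] would fail.
\end{example}

\subsection{Probabilistic partial metrics}

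Fix a left-continuous $t$-norm $*$. The {\em distance distributions} are the maps $F\colon[0,\infty]\to[0,1]$ with $F(t)=\sup_{s<t}F(s)$ for all $t$; we put $F(t)=0$ for $t<0$. They form a commutative integral quantale $\Delta$ with pointwise suprema and product
$$(F\otimes G)(t)=\sup_{r+s\leq t}F(r)*G(s).$$
Let $\kappa_{\delta,c}$ be the distribution equal to $0$ on $[0,\delta]$ and to $c$ beyond $\delta$. Then $(F\otimes\kappa_{\delta,c})(t)=F(t-\delta)*c$.

Following \cite{helaishe18}, we regard $\D(\Delta)$-categories as generalised probabilistic partial metric spaces. The quantale $\Delta$ is not a chain, and for continuous $*$ it is known not to be divisible \cite{helaishe18}. It has a scale, but this alone says nothing about its diagonals: the four-element Boolean algebra with a new top adjoined has a scale, while its non-zero diagonals have no covering property at all by Proposition \ref{chains}. We need to know which distributions fix a given one.

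\begin{lemma}\label{stab}
For $F\in\Delta$, let $\Sigma_F=\{c\in[0,1]\mid F(t)*c=F(t)\text{ for all }t\}$. Then $F\otimes G=F$ if and only if $G(\delta)\in\Sigma_F$ for all real $\delta>0$.
\end{lemma}
\begin{proof}
By left-continuity only finite $t$ need be considered. If all $G(\delta)$ lie in $\Sigma_F$, then
$$F(t)\geq(F\otimes G)(t)\geq\sup_{\delta>0}F(t-\delta)*G(\delta)=F(t).$$
Conversely, let $F\otimes G=F$ and $c=G(\delta)$. Distinguishing $s\leq\delta$ from $s>\delta$ in the formula for the product gives
$$F(t)\leq\max\big(F(t)*c,\ F(t-\delta)\big).$$
Suppose $F(t)*c<F(t)$ for some $t$. Then $F(t-\delta)=F(t)>0$, so the same strict inequality holds at $t-\delta$. By induction $F(t-k\delta)>0$ for all $k$, which is absurd.
\end{proof}

\begin{theorem}\label{prob}
For every left-continuous $t$-norm, $\D(\Delta)\nz$ has a scale at every object, so {\rm[L1]} holds over it. A generalised probabilistic partial metric space is Cauchy complete if and only if it has a point of type $0$ and every Cauchy sequence in its non-zero part is convergent.
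\end{theorem}
\begin{proof}
Fix $F\neq0$. The set $\Sigma_F$ is up-closed in $[0,1]$, and contains $1$ but not $0$. If it has a least element $\sigma$, choose numbers $0\leq c_n<\sigma$ increasing to $\sigma$. If it has none, put $c_n=1$. In both cases $\sup_nc_n\in\Sigma_F$, so the elements
$$E_n=F\otimes\kappa_{1/n,c_n}\in\D(\Delta)(F,F)$$
increase to $F$.

A cover of the identity on $F$ has the form $\{F\otimes G_i\}_i$ with $F\otimes\bigvee_iG_i=F$. By Lemma \ref{stab}, $\sup_iG_i(1/n)\in\Sigma_F$. In the first case some $G_i(1/n)$ exceeds $c_n$, so $G_i\geq\kappa_{1/n,c_n}$ and $F\otimes G_i\geq E_n$. In the second case some $c=G_i(1/n)$ lies in $\Sigma_F$, so $F\otimes G_i\geq F\otimes\kappa_{1/n,c}=E_n$. Thus $(E_n)_n$ is a scale. The remaining claims follow from Theorems \ref{based} and \ref{mainint} and the remark on the zero type in Section \ref{prelim}.
\end{proof}

Explicitly, $(x_n)_n$ is Cauchy of type $F$ when, for each $j$, we have $E_j\leq\top\bbC(x_n,x_k)\top$ for all sufficiently large $n$ and $k$.

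\subsection{Hyperspaces, metrisability}

Let $P$ be a non-empty space, and let $\K$ be the set of its non-empty finite subsets or the set of its non-empty compact subsets. We give $\K$ the topology with base $\Box W=\{K\in\K\mid K\subseteq W\}$, for $W$ open in $P$. A locale of open sets $\Op(Z)$ is an integral quantale under intersection. As $\M$ is upward closed, the covering properties of $\Op(\K)$ need only be tested on covers by sets $\Box W$.

Write $H(P)=\Op(\K)$ in the case of finite subsets. Then $\{\Box W\mid W\in\W\}$ is a cover exactly when $\W$ is an {\em $\omega$-cover}: every finite subset of $P$ lies in a member of $\W$. Moreover $(\Box W_n)_n\in\Seq$ exactly when each point lies in all but finitely many $W_n$. So $H(P)$ has the $\Seq$-covering property if and only if every open $\omega$-cover of $P$ contains such a sequence. This is the {\em $\gamma$-property} of Gerlits and Nagy \cite{gernag82}.

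\begin{example}\label{cocountable}
{\em Lawvere's theorem can hold when only $0$ is totally below $1$.} Let $P$ be uncountable, with the cocountable topology. For non-empty open $W$, the cover $\{\Box(P\setminus\{a\})\mid a\in W\}$ has no member above $\Box W$. So no non-zero element of $H(P)$ is totally below $1$.

Given an open $\omega$-cover, choose a member $W_K\supseteq K$ for each $K\in\K$. Closing off in countably many steps, we find a countably infinite $A=\{a_1,a_2,\dots\}$ that contains $P\setminus W_K$ for all non-empty finite $K\subseteq A$. Put $K_n=\{a_1,\dots,a_n\}$. The open sets $(P\setminus A)\cup K_n\subseteq W_{K_n}$ increase to $P$, so $(\Box W_{K_n})_n\in\Inf$. Hence [L1] and [L2] hold over $H(P)$.
\end{example}

\begin{example}
{\em The three covering properties are distinct.} The chain $\omega_1+1$, as a locale, has the $\Net$-covering property but not the $\Seq$-covering property. Next, let $P$ be a countably infinite compact metric space. Being countable, it has the $\gamma$-property. If $(\Box W_n)_n\in\Inf$, then the open sets $\{a\mid\{a\}\in\bigwedge_{n\geq N}\Box W_n\}\subseteq W_N$ increase to $P$, so some $W_N$ equals $P$. The $\omega$-cover by complements of points therefore shows that $H(P)$ lacks the $\Inf$-covering property.
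\end{example}

\begin{example}\label{baire}
{\em For integral quantaloids, {\rm[L2]} does not imply {\rm[L1]}.} Let $\K$ consist of the non-empty compact subsets of $\bbN^{\bbN}$. Let $\Q$ be the full subquantaloid of $\D(\Op(\K))$ on the objects $\Box W$ with $W\neq\emptyset$. Its composition is intersection.

The sets $W_{k,n}=\{\alpha\mid\alpha(0)\leq k,\ \alpha(k)\leq n\}$, for $k\geq1$, give a cover $\{\Box W_{k,n}\}$ of $\K$. For any sequence $(k_j,n_j)_j$, some $\alpha$ lies outside infinitely many $W_{k_j,n_j}$. Indeed, if $(k_j)_j$ is bounded take $\alpha(0)$ large. Otherwise put $\alpha(k_j)=n_j+1$ along a subsequence on which $k_j$ strictly increases. So $\Q$ lacks even the $\Seq$-covering property, and [L1] fails.

Now let $U$ be an $\Inf$-saturated cover of the identity on $\Box W$, and let $\W$ consist of the open $W'\subseteq W$ with $\Box W'\in U$. This family is down-closed, and every compact subset of $W$ lies in one of its members. It is also closed under unions of increasing sequences. Indeed, if $W_n\in\W$ increase to $W'\neq\emptyset$, then the $\Box W_n$ increase to $\Box W'$ by compactness, and saturation applies to the retract $s=r=\Box W'$.

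We show that $W\in\W$, by the argument for the consonance of complete metric spaces \cite{dgl95}. Every open set is the union of an increasing sequence of finite unions of cylinders of length at least $k$. So if $W\notin\W$, we can choose $W\supseteq A_1\supseteq A_2\supseteq\cdots$, where $A_k\notin\W$ is a finite union of cylinders of length at least $k$. Any sequence of points $a_k\in A_k$ is totally bounded, and so has a cluster point in $K=\bigcap_kA_k$. Hence $K$ is non-empty and compact, and each open set containing $K$ contains some $A_k$. As $K$ lies in a member of $\W$, some $A_k$ belongs to $\W$, a contradiction. So $\Box W\in U$, and [L2] holds by Theorem \ref{complete}.
\end{example}

In \cite{hofstu18} the study of sequences starts from the metrisability of the categorical topology. Over a countably based locale with the $\Inf$-covering property, that topology is indeed always pseudometrisable. For there is a scale $(e_n)_n$ by Theorem \ref{based}, and the equivalence relations $\{(x,y)\mid e_n\leq[x,y]\}$ form a countable base for a uniformity inducing the topology.

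For the $\Seq$-covering property the answer depends on set theory. We use two published results. Under the continuum hypothesis there is an uncountable set of reals with the $\gamma$-property \cite{galmil84}. And it is consistent with ZFC that every separable Fr\'echet--Urysohn Hausdorff topological group is metrisable \cite{hruram14}.

\begin{proposition}
If ZFC is consistent, the following statement is independent of it: whenever $Z$ is second countable and $\Op(Z)$ has the $\Seq$-covering property, the categorical topology of every $\Op(Z)$-category is pseudometrisable.
\end{proposition}
\begin{proof}
Let $P$ be an uncountable set of reals with the $\gamma$-property. Its space of non-empty finite subsets is second countable, and $H(P)$ has the $\Seq$-covering property. A subset of $U=\{\Box(P\setminus\{a\})\mid a\in P\}$ is a cover if and only if it is infinite. So the neighbourhoods of $*$ in $\bbT_U$ are the cofinite sets containing it, and they have no countable base. Thus the statement fails under the continuum hypothesis.

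Now work in the model of \cite{hruram14}, and let $Z$ be as in the statement. On any $\Op(Z)$-category, each $z\in Z$ defines an equivalence relation $E_z=\{(x,y)\mid z\in[x,y]\}$. We have $x\in\cl S$ exactly when $S$ meets the $E_z$-class of $x$ for every $z$. If $z\in\cl{\{z'\}}$ then $E_z\subseteq E_{z'}$. By Proposition \ref{top}, $Z$ is non-empty and any two non-empty closed subsets of $Z$ meet. So the $E_z$ form a base for a uniformity inducing the categorical topology. It therefore suffices to find a countable subset of $Z$ meeting every $\cl{\{z\}}$.

If the proper open sets do not cover $Z$, one point outside their union will do. Otherwise let $B$ be a countable base of proper open sets. We use a Boolean group of the kind studied in \cite{brehru09}. Let $G$ be the group of finite subsets of $B$ under symmetric difference. It is an $\Op(Z)$-category with homs $\bigcap(F\mathbin{\triangle}F')$, the empty intersection being $Z$. The $E_z$-classes are the cosets of the subgroup $G_z=\{F\mid z\in\bigcap F\}$, and $\bigcap_zG_z=\{\emptyset\}$. So $G$ is a countable Hausdorff topological group. It is Fr\'echet--Urysohn by Proposition \ref{top}, hence metrisable. Thus there are points $z_n$ such that each $G_z$ contains some $G_{z_n}$. Applied to singletons, this inclusion says that every member of $B$ containing $z_n$ contains $z$. So $z_n\in\cl{\{z\}}$, as required.
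\end{proof}

\begin{thebibliography}{99}\small

\bibitem{benstu22} A. Benkhadra and I. Stubbe, A logical analysis of fixpoint theorems, arXiv:2211.01782.

\bibitem{brehru09} J. Brendle and M. Hru\v{s}\'ak, Countable Fr\'echet Boolean groups: an independence result, {\em J. Symbolic Logic} 74 (2009), 1061--1068.

\bibitem{dgl95} S. Dolecki, G. H. Greco and A. Lechicki, When do the upper Kuratowski topology (homeomorphically, Scott topology) and the co-compact topology coincide?, {\em Trans. Amer. Math. Soc.} 347 (1995), 2869--2884.

\bibitem{fla92} R. C. Flagg, Completeness in continuity spaces, {\em CMS Conf. Proc.} 13 (1992), 183--199.

\bibitem{galmil84} F. Galvin and A. W. Miller, $\gamma$-sets and other singular sets of real numbers, {\em Topology Appl.} 17 (1984), 145--155.

\bibitem{gernag82} J. Gerlits and Zs. Nagy, Some properties of $C(X)$, I, {\em Topology Appl.} 14 (1982), 151--161.

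\bibitem{guthoh25} J. Guti\'errez Garc\'ia and U. H\"ohle, Quantaloid-enriched categories: factorization, weak classifiers, and symmetry, arXiv:2510.10162.

\bibitem{helaishe18} J. He, H. Lai and L. Shen, Towards probabilistic partial metric spaces: diagonals between distance distributions, arXiv:1801.05966.

\bibitem{heystu11} H. Heymans and I. Stubbe, Symmetry and Cauchy completion of quantaloid-enriched categories, {\em Theory Appl. Categ.} 25 (2011), 276--294.

\bibitem{hofrei13} D. Hofmann and C. D. Reis, Probabilistic metric spaces as enriched categories, {\em Fuzzy Sets and Systems} 210 (2013), 1--21.

\bibitem{hofrei17} D. Hofmann and C. D. Reis, Convergence and quantale-enriched categories, arXiv:1705.08671.

\bibitem{hofstu18} D. Hofmann and I. Stubbe, Topology from enrichment: the curious case of partial metrics, {\em Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 59 (2018). Numbering as in arXiv:1607.02269.

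\bibitem{hoftho10} D. Hofmann and W. Tholen, Lawvere completion and separation via closure, {\em Appl. Categ. Structures} 18 (2010), 259--287.

\bibitem{hohkub11} U. H\"ohle and T. Kubiak, A non-commutative and non-idempotent theory of quantale sets, {\em Fuzzy Sets and Systems} 166 (2011), 1--43.

\bibitem{hruram14} M. Hru\v{s}\'ak and U. A. Ramos-Garc\'ia, Malykhin's problem, {\em Adv. Math.} 262 (2014), 193--212.

\bibitem{law73} F. W. Lawvere, Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

\bibitem{lilaizha16} W. Li, H. Lai and D. Zhang, Yoneda completeness and flat completeness of ordered fuzzy sets, arXiv:1607.03212.

\bibitem{puzha12} Q. Pu and D. Zhang, Preordered sets valued in a GL-monoid, {\em Fuzzy Sets and Systems} 187 (2012), 1--32.

\bibitem{stu05} I. Stubbe, Categorical structures enriched in a quantaloid: categories, distributors and functors, {\em Theory Appl. Categ.} 14 (2005), 1--45.

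\bibitem{stu14} I. Stubbe, An introduction to quantaloid-enriched categories, {\em Fuzzy Sets and Systems} 256 (2014), 95--116.

\bibitem{stu26} I. Stubbe, On symmetric adjoint distributors, Cauchy-bilateral quantaloids, and a distributive law, arXiv:2612.01402.

\bibitem{wag97} K. R. Wagner, Liminf convergence in $\Omega$-categories, {\em Theoret. Comput. Sci.} 184 (1997), 61--104.

\bibitem{yanzha22} X. Yang and D. Zhang, Formal balls of ${\sf Q}$-categories, arXiv:2207.08324.

\end{thebibliography}

\end{document}
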